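\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
\large \textbf{Thermodynamics and a sharp overcharging criterion in Reissner-Nordstr\"om anti-de Sitter black holes with a self-gravitating scalar field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} The overcharging of Reissner-Nordstr\"om anti-de Sitter black holes by a spherically symmetric charged scalar field is studied with full backreaction, at any amplitude and for any duration. The outcome is controlled by an explicit radius $R_*$, at which extremal horizons begin to violate the $AdS_2$ Breitenlohner-Freedman bound. Within this radius we construct a quasi-local entropy obeying an exact second law, and prove that a black hole can be neither overcharged nor driven to extremality. Both statements fail arbitrarily close beyond $R_*$. It follows that the mass-charge and charged Penrose inequalities hold for all spherical data without anti-trapped spheres if and only if $R_*=\infty$. For a massless field of charge $e$ and AdS radius $l$, the condition is $|e|l\le\sqrt3$. We also show that some extremal black holes which satisfy the bound can form in finite time, unlike in the asymptotically flat case.

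\section{Introduction}

Gravitational collapse can end in a singularity, where general relativity stops making predictions. According to Penrose's weak cosmic censorship conjecture (WCCC), such singularities are generically confined to black holes \cite{RP}. The conjecture is open, and much of the evidence for it comes from failed attempts to destroy a horizon.

In Wald's Gedanken experiment, one adds charge or spin to a black hole and asks whether the new parameters still admit a horizon \cite{RMW}. Hubeny observed that a test particle seems able to overcharge a near-extremal black hole \cite{VEH}, and Sorce and Wald showed that second order effects prevent this \cite{SW}. Their perturbative method has been applied to Reissner-Nordstr\"om anti-de Sitter (RN-AdS) black holes \cite{WJ1} and, for $\Lambda=0$, carried to higher orders \cite{WJ2}. The experiment can also be done with a field \cite{IS,BG}. Our starting point is the work of Chen, Yang and Zeng \cite{CYZ}, who scattered a charged test scalar field on an RN-AdS black hole for an infinitesimal time. At first order they recovered the first and second laws, and found that near-extremal and extremal black holes are not overcharged.

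The nonlinear problem is more delicate. Kehle and Unger proved that a charged scalar field can make a black hole exactly extremal in finite time, contrary to the third law \cite{KU}. Reall excluded this for matter with a local mass-charge inequality, which for a field of mass $m$ and charge $e$ means $m\ge|e|$ \cite{HR}. Kehle and Melo de Oliveira gave another proof in spherical symmetry, based on a differential inequality for $M-|Q|$ \cite{KM}. Following bounds by Schneider \cite{BS} and a conjecture of Hod and Piran \cite{HP}, Lee found the sharp result for $\Lambda=0$. A Schwarzschild sphere can be joined along a null cone to a larger extremal horizon of mass $M$ if and only if $(e^2-m^2)M^2>1/4$ \cite{JL}. This is the condition for the near-horizon $AdS_2$ geometry to violate the Breitenlohner-Freedman (BF) bound \cite{BF}.

Less is known for $\Lambda<0$. Extremal formation was studied in \cite{RM,GRS}, without a sharp threshold. The third law of \cite{MR} concerns supersymmetric black holes, and extremal RN-AdS is not supersymmetric. The energy argument of \cite{DMRS}, which relates the BF bound to stability, is linear. The charged Penrose inequality was proposed on holographic grounds \cite{EH} and is known in spherical symmetry for uncharged matter \cite{KMM}, but such inequalities can fail when the matter is charged \cite{SM,XY}.

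Here we carry out the experiment of \cite{CYZ} in the full, spherically symmetric Einstein-Maxwell-Klein-Gordon theory, for any $e\neq0$ and any real $m^2$. Let $R_*$ be the infimum of the radii of extremal RN-AdS horizons that violate the BF bound. We prove that no process within the radius $R_*$ overcharges a black hole, shrinks its horizon, or brings a non-extremal black hole to extremality. In contrast, at every radius where the bound is violated, a near-extremal black hole can be made extremal and can also be overcharged. The protection is therefore unrestricted exactly when $R_*=\infty$, that is, when
\begin{equation}
\begin{cases}
e^2l^2\le 3+2m^2l^2, & m^2\le0,\\[2pt]
|e|l\le\frac12\left(\sqrt3+\sqrt{3+4m^2l^2}\right), & m^2\ge0 .
\end{cases}
\label{crit}
\end{equation}
This range includes massless fields and other fields with $|e|>m$. We show that (\ref{crit}) is also necessary and sufficient for the charged Penrose inequality in this theory.

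Section 2 gives the field equations and computes $R_*$. Section 3 derives exact first and second laws. Section 4 uses them to test the WCCC within the radius $R_*$, and section 5 constructs the solutions which show that $R_*$ is optimal. Section 6 discusses the scope of the results. We use units with $G=c=\hbar=1$.

\section{The field equations and the critical radius}

In this section we write the equations in a form adapted to outward null directions and fix the constants used later. The RN-AdS metric is $ds^2=-fdt^2+f^{-1}dr^2+r^2g_{S^2}$, with
\begin{equation}
f=f(M,Q,r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\frac{r^2}{l^2}.
\label{f}
\end{equation}
The extremal mass is $M_e(Q)=\frac12\inf_{s>0}(s+Q^2/s+s^3/l^2)$. For $M\ge M_e(Q)$, let $r_+(M,Q)$ be the largest zero of $f$, with $r_+(0,0)=0$. For $M<M_e(Q)$ there is no zero, and we call the solution overcharged. The extremal black hole of radius $R$ has charge $\pm Q_R$, where $Q_R=R\sqrt{1+3R^2/l^2}$.

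The action is
\begin{equation}
\frac1{16\pi}\int\sqrt{-g}\left[\mathcal R+\frac6{l^2}-F_{ab}F^{ab}-2D^a\Psi\overline{D_a\Psi}-2m^2|\Psi|^2\right]d^4x ,
\end{equation}
with $D_a=\nabla_a+ieA_a$. Conjugating $\Psi$ if necessary, we take $e>0$. For a spherically symmetric classical solution, write $ds^2=-\Omega^2dudv+r^2g_{S^2}$ and $F=\frac{Q\Omega^2}{2r^2}du\wedge dv$. The field equations include \cite{GRS}
\begin{align}
&\partial_v\!\left(\frac{r_v}{\Omega^2}\right)=-\frac{r|D_v\Psi|^2}{\Omega^2},\qquad
\partial_u\!\left(\frac{r_u}{\Omega^2}\right)=-\frac{r|D_u\Psi|^2}{\Omega^2},\label{ray}\\
&\partial_u(rr_v)=\partial_v(rr_u)=-\frac{\Omega^2}4\left(W-m^2r^2|\Psi|^2\right),\qquad W=1-\frac{Q^2}{r^2}+\frac{3r^2}{l^2},\label{wave}\\
&Q_v=er^2\im(\Psi\overline{D_v\Psi}),\qquad Q_u=-er^2\im(\Psi\overline{D_u\Psi}).\label{max}
\end{align}
The mass $M(u,v)$ of a sphere is defined by $f(M,Q,r)=-4r_ur_v/\Omega^2$. In a region where $\Psi=0$, $M$ and $Q$ are the constant RN-AdS parameters.

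The two outward null directions are $\partial_+=\partial_v$ and $\partial_-=-\partial_u$, with covariant derivatives $D_\pm$. Put $X_+=-4rr_u/\Omega^2$ and $X_-=4rr_v/\Omega^2$, so that $rf=X_\pm\partial_\pm r$. Eqs.(\ref{ray})--(\ref{max}) give
\begin{align}
\partial_\pm(rf)&=(W-m^2r^2|\Psi|^2)\,\partial_\pm r-rX_\pm|D_\pm\Psi|^2,\label{drf}\\
\partial_\pm Q&=\pm er^2\im(\Psi\overline{D_\pm\Psi}),\label{dQ}\\
2\partial_\pm M&=rX_\pm|D_\pm\Psi|^2+m^2r^2|\Psi|^2\partial_\pm r+\frac{2Q}{r}\partial_\pm Q .\label{dM}
\end{align}

Near an extremal horizon of radius $R$, the $AdS_2$ factor has squared radius $R^2/A$, where $A=1+6R^2/l^2$. The BF bound for the charged field is $\nu^2(R)\ge0$, with
\begin{equation}
\nu^2(R)=\frac14+\frac{m^2R^2}{A}-\frac{e^2Q_R^2}{A^2}.
\label{nu}
\end{equation}
Our proofs use only this formula, and not its interpretation. We define
\begin{equation}
R_*=\inf\{R>0:\ \nu^2(R)<0\}\in(0,\infty].
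\end{equation}
To compute it, write $A^2\nu^2=q(R^2)$, where
\begin{equation}
q(z)=\frac14+bz+cz^2,\qquad b=\frac3{l^2}+m^2-e^2,\qquad c=\frac3{l^2}\left(\frac3{l^2}+2m^2-e^2\right).
\end{equation}
Thus $R_*=\infty$ if and only if $c\ge0$ and $b\ge-\sqrt c$. Otherwise $R_*^2$ is the first positive zero of $q$, and
\begin{equation}
\frac1{2R_*^2}=\sqrt{b^2-c}-b=e^2-m^2-\frac3{l^2}+\sqrt{(e^2-m^2)^2-\frac{3e^2}{l^2}} .
\label{Rstar}
\end{equation}

For $m^2\le0$, the condition $c\ge0$ already implies $b\ge-m^2\ge0$. For $m^2>0$, let $e_c>0$ solve $e_c^2-m^2=\sqrt3e_c/l$. At $e=e_c$ we have $b<0$ and $q=(\frac12+bz)^2$, which touches zero. Since $q(z)$ decreases strictly with $e$ for $z>0$, $R_*=\infty$ exactly for $e\le e_c$. Hence $R_*=\infty$ is equivalent to (\ref{crit}).

Finally, set
\begin{equation}
\theta=\begin{cases}\sqrt c,&R_*=\infty,\\ 1/(2R_*^2),&R_*<\infty,\end{cases}
\qquad k=\frac1{l^2}+\frac\theta3>0,\qquad \mu^2=m^2+3k .
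\end{equation}
These constants are chosen so that
\begin{equation}
L(z)\equiv\mu^2-e^2+\left(\frac{6\mu^2-3e^2}{l^2}-9k^2\right)z\ \ge0\qquad\text{for }0\le z\le R_*^2 .
\label{L}
\end{equation}
Indeed, $L(z)=b+\theta+(c-\theta^2)z$. If $R_*=\infty$, this is the constant $b+\sqrt c\ge0$. If $R_*<\infty$, then $L(0)=\sqrt{b^2-c}\ge0$, and $L(R_*^2)=0$ because $zL(z)=q(z)-(\frac12-\theta z)^2$. In both cases $\mu^2\ge e^2>0$.

\section{Thermodynamics of the non-extremal RN-AdS black hole with backreaction}

In this section we assign an entropy to spheres lying inside the scalar field. The obvious choice, $\pi r_+(M,Q)^2$, is not monotone in general. Adding a multiple of $|\Psi|^2$ to an energy in order to complete a square is a familiar remedy, used in \cite{BF} and in Lee's proof \cite{JL}. Our modification shifts the mass and the cosmological constant together:
\begin{equation}
\mathcal M=M+\frac k2r^3|\Psi|^2,\qquad \lambda=\frac1{l^2}+k|\Psi|^2 .
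\end{equation}
The two shifts cancel in $f$, so that
\begin{equation}
rf=P(r)-2\mathcal M,\qquad P(s)=s+\frac{Q^2}s+\lambda s^3 .
\label{P}
\end{equation}
Each sphere thus determines a comparison RN-AdS solution with parameters $(\mathcal M,Q,\lambda)$.

The function $P$ is convex on $s>0$. Its minimum is at the radius $r_0$ given by $Q^2=r_0^2(1+3\lambda r_0^2)$, with $r_0=P(r_0)=0$ when $Q=0$. Define
\begin{equation}
\Delta=\mathcal M-\tfrac12P(r_0).
\end{equation}
When $\Delta\ge0$, the comparison solution has a horizon radius $\rho\ge r_0$, determined by $P(\rho)=2\mathcal M$. On a sphere where $\Psi=0$, these quantities reduce to $\Delta=M-M_e(Q)$ and $\rho=r_+(M,Q)$.

Let $\sigma$ stand for either $\rho$ or $r_0$, and let $\phi=Q/\sigma$ be the potential at that radius. If $\sigma=Q=0$, we allow $\phi=\pm1$. Since $\sigma\ge r_0$,
\begin{equation}
\phi^2\le1+3\lambda\sigma^2 .
\label{phi}
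\end{equation}
Consider the flux $\mathcal F_\pm(\sigma)=2\partial_\pm\mathcal M-2\phi\,\partial_\pm Q-\sigma^3\partial_\pm\lambda$. By Eqs.(\ref{dQ}) and (\ref{dM}),
\begin{equation}
\mathcal F_\pm(\sigma)=rX_\pm|D_\pm\Psi|^2+\mu^2r^2(\partial_\pm r)|\Psi|^2+2\re\left(B_\pm\Psi\overline{D_\pm\Psi}\right),
\label{F}
\end{equation}
where $B_\pm=k(r^3-\sigma^3)\pm ie\phi\, r(r-\sigma)$. This is a Hermitian form in $(D_\pm\Psi,\Psi)$, with determinant
\begin{equation}
\mathcal D(\sigma)=\mu^2r^4f-|B_\pm|^2 .
\label{det}
\end{equation}

We now estimate $|B_\pm|$ for $\sigma\le r\le R_*$. Put $z=(r^2+2r\sigma+3\sigma^2)/6$, so that $\sigma^2\le z\le r^2$. Eq.(\ref{phi}) gives
\begin{equation}
P(r)-P(\sigma)=(r-\sigma)\left[1+\lambda(r^2+r\sigma+\sigma^2)-\frac{\phi^2\sigma}r\right]\ge\frac{(r-\sigma)^2}r(1+6\lambda z).
\end{equation}
Moreover $\phi^2\le1+3\lambda z$, and
\begin{equation}
(r^2+r\sigma+\sigma^2)^2=6r^2z+2r\sigma^3+\sigma^4\le6r^2z+3r^2\sigma^2\le9r^2z .
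\label{poly}
\end{equation}
Therefore $|B_\pm|^2\le r^2(r-\sigma)^2\left[9k^2z+e^2(1+3\lambda z)\right]$. Using $\lambda\ge l^{-2}$, $6\mu^2>3e^2$ and Eq.(\ref{L}), we obtain
\begin{align}
\mu^2r^3\left[P(r)-P(\sigma)\right]-|B_\pm|^2
&\ge r^2(r-\sigma)^2\left[\mu^2-e^2+\left((6\mu^2-3e^2)\lambda-9k^2\right)z\right]\nonumber\\
&\ge r^2(r-\sigma)^2L(z)\ \ge\ 0 .
\label{key}
\end{align}
The left side is strictly positive for $\sigma<r$, because (\ref{poly}) is then strict. No smallness of $\Psi$ has been used.

Take $\sigma=\rho$. Then $P(r)-P(\rho)=rf$, and (\ref{key}) says that $\mathcal D(\rho)\ge0$. If $r_u\le0\le r_v$, the diagonal coefficients in (\ref{F}) are non-negative too. Hence both forms $\mathcal F_\pm(\rho)$ are non-negative, and they are positive definite for $r>\rho$.

When $\Delta>0$, the root $\rho$ is simple and depends smoothly on $(\mathcal M,Q,\lambda)$. The comparison black hole has temperature $T=P'(\rho)/(4\pi\rho)>0$ and entropy $S=\pi\rho^2$. Differentiating $P(\rho)=2\mathcal M$ gives $P'(\rho)\partial_\pm\rho=\mathcal F_\pm(\rho)$, which proves the following laws.

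\begin{theorem}
At every sphere with $\Delta>0$, $\rho\le r\le R_*$ and $r_u\le0\le r_v$,
\begin{equation}
d\mathcal M=TdS+\phi\,dQ+\tfrac12\rho^3d\lambda,\qquad 2T\,\partial_\pm S=\mathcal F_\pm(\rho)\ge0 .
\label{laws}
\end{equation}
\end{theorem}

To compare with \cite{CYZ}, define the advanced time on an outgoing cone by $d\tau=2r\,dv/X_+$. In RN-AdS it is the Eddington-Finkelstein time. For a test wave of frequency $\omega$ on the horizon, Eq.(\ref{laws}) reduces to $TdS=r_+^2(\omega-e\phi)^2|\Psi|^2d\tau$, which is the entropy increase found there.

\section{The WCCC in the near-extremal and extremal RN-AdS black holes}

Theorem 1 assumes that the comparison horizon exists. In this section we prove that it cannot disappear.

Call a $C^1$ curve of spheres \emph{admissible} if its tangent is $a_+\partial_++a_-\partial_-\ne0$ with $a_\pm\ge0$, and if $r_u<0\le r_v$ along it. Such a curve runs outward along a null or spacelike hypersurface, and $r$ does not decrease on it. We denote its parameter by $t$ and the derivative by a dot.

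In the Gedanken experiment, the curve is an outgoing light cone which starts outside the initial black hole, crosses the scalar pulse and ends in the final RN-AdS region. The condition $r_u<0$ is the usual absence of anti-trapped spheres. By Eq.(\ref{ray}), it propagates to the future along ingoing rays. The condition $r_v\ge0$ excludes no counterexample on such a cone. If the last sphere is overcharged or extremal, then $f\ge0$ there, so $r_v\ge0$ there, and by Eq.(\ref{ray}) on the whole cone.

The minimum $P(r_0)=2r_0+4\lambda r_0^3$ is a smooth function of $|Q|$ and $\lambda$, with differential $2\sqrt{1+3\lambda r_0^2}\,d|Q|+r_0^3d\lambda$. Hence
\begin{equation}
2\dot\Delta=a_+\mathcal F_+(r_0)+a_-\mathcal F_-(r_0).
\label{dDelta}
\end{equation}
At a zero of $Q$, this holds for the right derivative, with $\phi=\pm1$ chosen so that $\phi\dot Q=|\dot Q|$.

Suppose that $r_0\le r\le R_*$. Since
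\begin{equation}
P(r)-P(r_0)=rf+2\Delta,
\label{split}
\end{equation}
Eq.(\ref{key}) gives $\mathcal D(r_0)\ge-2\mu^2r^3\Delta$. Both $X_+$ and $\partial_-r$ are positive, so we may complete the square in (\ref{F}) to get
\begin{equation}
\mathcal F_+(r_0)\ge\frac{|\Psi|^2}{rX_+}\mathcal D(r_0),\qquad
\mathcal F_-(r_0)\ge\frac{|D_-\Psi|^2}{\mu^2r^2\partial_-r}\mathcal D(r_0).
\end{equation}
It follows that
\begin{equation}
\dot\Delta\ge-\Gamma\Delta,\qquad \Gamma=a_+\frac{\mu^2r^2|\Psi|^2}{X_+}+a_-\frac{r|D_-\Psi|^2}{\partial_-r}.
\label{gron}
\end{equation}
This is the counterpart of the inequality used in \cite{KM} for $\Lambda=0$ and $m\ge|e|$. The function $\Gamma$ is continuous, so $\Delta\exp\int\Gamma dt$ does not decrease while $r\ge r_0$.

Now take an admissible curve with $r\le R_*$, and assume that
\begin{equation}
r>r_0\quad\text{and}\quad\Delta\ge0
\label{inv}
\end{equation}
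at $t=0$. As long as $r>r_0$, Eq.(\ref{gron}) shows that $\Delta\ge0$, and that $\Delta$ stays positive once it is positive. Suppose that $\Delta$ vanishes on an initial interval. There $\rho=r_0<r$ and the forms in (\ref{dDelta}) are positive definite, so $\dot\Delta=0$ forces $\Psi=0$. Then $Q$, $\lambda$ and $\rho=r_0$ are constant on that interval.

Suppose next that $r=r_0$ for the first time at $t_1$. Both terms on the right of (\ref{split}) are non-negative, so $\Delta(t_1)=0$. Then $\Delta=0$ and $r_0$ is constant on $[0,t_1]$. Since $r$ does not decrease, $r(t_1)>r_0(t_1)$, which is a contradiction.

Thus (\ref{inv}) holds on the entire curve. From $P(r)-P(\rho)=rf\ge0$ we get $r\ge\rho$. The radius $\rho$ is constant where $\Delta=0$, and by Theorem 1 it does not decrease where $\Delta>0$.

If $\Psi$ is not identically zero on the curve, it is nonzero on some interval. We have just seen that $\Delta>0$ on this interval, and hence afterwards. If in addition $r>\rho$ at $t=0$, then $\rho$ cannot be constant. Otherwise $r>\rho$ would hold throughout, and positive definiteness would give $\dot\rho>0$ on that interval. Applying these conclusions between two spheres with $\Psi=0$ gives our main result.

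\begin{theorem}
Let an admissible curve start at a sphere with $\Psi=0$, $M_i\ge M_e(Q_i)$ and $r_i>r_+(M_i,Q_i)$. Let it end at a sphere with $\Psi=0$, parameters $(M_f,Q_f)$ and radius $r_f\le R_*$. Then
\begin{align}
&M_f-M_e(Q_f)\ge\left[M_i-M_e(Q_i)\right]\exp\left(-\int\Gamma dt\right)\ge0,\label{main}\\
&r_+(M_i,Q_i)\le r_+(M_f,Q_f)\le r_f .
\end{align}
Unless $\Psi$ vanishes on the whole curve, the final black hole is non-extremal and $r_+(M_f,Q_f)>r_+(M_i,Q_i)$. The final sphere is never overcharged and never lies on an extremal horizon.
\end{theorem}

In particular, any nonzero pulse moves an extremal black hole away from extremality. The borderline case $\omega=e\phi$ of \cite{CYZ}, in which it stays extremal, does not survive backreaction for $r_f\le R_*$. On an outgoing cone the exponent in (\ref{main}) is $-\frac12\mu^2\int r|\Psi|^2d\tau$, which limits how fast extremality can be approached.

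The same argument applies to initial data. Let $R_*=\infty$, and let the admissible curve be spacelike, so that $a_\pm>0$ and $\dot r>0$. Suppose it starts at an outermost marginally trapped sphere of radius $r_h$. This means that $r_v=0$ at $t=0$ and $r_v>0$ for $t>0$. At $t=0$, Eq.(\ref{drf}) gives
\begin{equation}
0\le\frac{d(rf)}{dt}\le\left(P'(r_h)-\mu^2r_h^2|\Psi|^2\right)\dot r .
\label{start}
\end{equation}
Hence $r_h\ge r_0$. Since $P(r_h)=2\mathcal M$, we have $\Delta\ge0$ and $\rho=r_h$.

If $r_h>r_0$, then (\ref{inv}) holds at $t=0$. If $r_h=r_0$, then (\ref{start}) forces $\Psi=0$ at $t=0$, so $\dot Q=\dot\lambda=\dot r_0=0$ there. Thus $r>r_0$ for small $t>0$, and $\Delta\ge0$ by (\ref{gron}). In both cases $\Delta\ge0$ and $\rho\ge r_h$ on the whole slice.

If the slice starts instead at a regular centre, then $Q$ and $\mathcal M$ are $O(r^3)$ and $\Gamma$ is bounded near the centre. So $r_0\le|Q|<r$ there and $\Delta\to0$, and (\ref{gron}) again gives (\ref{inv}). Letting $r\to\infty$, we obtain the following.

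\begin{theorem}
Assume (\ref{crit}). Consider a spherically symmetric spacelike slice with $r_u<0$, which starts at a regular centre or at a marginally trapped sphere of radius $r_h$, and has $r_v>0$ elsewhere. Suppose that $M\to M_\infty$, $Q\to Q_\infty$ and $r^3|\Psi|^2\to0$ as $r\to\infty$. Then $M_\infty\ge M_e(Q_\infty)$. In the second case also
\begin{equation}
r_h\le r_+(M_\infty,Q_\infty),
\end{equation}
with equality only for RN-AdS data.
\end{theorem}

For the equality case, note that $\rho$ is then constant and $r>\rho$ for $t>0$, so positive definiteness gives $\Psi=D_\pm\Psi=0$. The assumed decay holds for the standard Dirichlet falloff, because (\ref{crit}) implies $m^2l^2>-9/4$. Here $Q_\infty$ is the total charge, including the charge of the field outside the horizon.

\section{Overcharging the near-extremal RN-AdS black holes beyond the critical radius}

In this section we show that $R_*$ cannot be increased. On the cone $u=0$, choose $\Omega=1$ and $A_v=0$, write $X=X_+$, and let a prime denote $\partial_v$. Eqs.(\ref{ray})--(\ref{max}) become
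\begin{equation}
r''=-r|\Psi'|^2,\qquad Q'=er^2\im(\Psi\overline{\Psi'}),\qquad X'=W-m^2r^2|\Psi|^2,
\label{cone}
\end{equation}
and $rf=Xr'$.

We use the characteristic gluing method of Kehle and Unger \cite{KU}, which is set out with a mass term and a cosmological constant in section 2 of \cite{GRS}. Fix $n\ge2$. Prescribe $\Psi\in C_c^\infty(v_0,V)$, and prescribe at $v_0$ the data of an RN-AdS sphere. Assume that $r>0$ and $X>0$ on $[v_0,V]$. We need two facts.
\begin{itemize}
\item[(i)] The transverse derivatives $\partial_u^j\Psi$ are determined along the cone by transport equations. They depend continuously on the data and change sign under $\Psi\to-\Psi$.
\item[(ii)] If $\partial_u^j\Psi(V)=0$ for $1\le j\le n$, there is a $C^n$ solution near the segment. It joins the region $\{u\ge0,\ v\le v_0\}$ of the initial RN-AdS solution to the region $\{u\le0,\ v\ge V\}$ of the RN-AdS solution with parameters $M(V),Q(V)$.
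\end{itemize}
The solution in (ii) comes from solving the characteristic problem forward and backward, with $\Psi=0$ on the ingoing cones $v=v_0$ and $v=V$. This local step does not depend on the sign of $m^2$ or on whether the last sphere is a horizon.

As in \cite{KU}, suppose that $\Psi$ is a continuous odd function of a parameter $\alpha\in S^{2n}$, and that the initial sphere is a continuous even function of $\alpha$. By (i), the map $\alpha\mapsto(\partial_u^j\Psi(V))_{j=1}^n\in\mathbb R^{2n}$ is continuous and odd. The Borsuk-Ulam theorem gives a zero, to which (ii) applies. Our task is therefore to find such a family with $X>0$ and with the required end states for every $\alpha$.

Fix $R$ with $\nu^2(R)<0$. Put $p=eQ_R/A>0$ and $\kappa=m^2R^2/A$, so that $\nu^2=\frac14+\kappa-p^2$. For a profile $\psi$, define
\begin{equation}
K_\psi(v)=2\int_v^\infty\left[p\im(\psi\overline{\psi'})-(s-v)|\psi'|^2\right]ds-\kappa|\psi(v)|^2 .
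\label{K}
\end{equation}
This will be the leading term of $X'$. We first construct $\psi\in C_c^\infty(0,\infty)$ and $c_0>0$ such that
\begin{equation}
\int_0^vK_\psi\,ds\ge c_0\min(v,1)\qquad\text{for all }v\ge0 .
\label{good}
\end{equation}
Write $E(v)=\int_v^\infty|\psi'|^2ds$, so that $K_\psi'=2E-2p\im(\psi\overline{\psi'})-\kappa(|\psi|^2)'$. Like the profile in \cite{JL}, ours has a linear rise, a stage of constant amplitude and a decaying stage. We define them in reverse order.

For $v\ge1$, take $\psi=v^{-\beta-ip}$. Direct integration gives
\begin{equation}
K_\psi=K_1v^{-2\beta},\qquad K_1=\frac{2p^2-\beta}{2\beta+1}-\kappa .
\end{equation}
At $\beta=\frac12$ we have $K_1=-\nu^2>0$. We can therefore fix $\beta>\frac12$ with $K_1>0$. This is the only use of the violation of the BF bound.

Let $d=p^2/(4E(1))$, $v_*=1-d$ and $0<\delta<d$. On $[v_*+\delta,1]$, take $\psi=((v-v_*)/d)^{-ip/2}$. There
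\begin{equation}
E=\frac{p^2}{4(v-v_*)},\qquad \im(\psi\overline{\psi'})=\frac p{2(v-v_*)},\qquad K_\psi=K_1+\frac{p^2}2\ln\frac d{v-v_*}>0 .
\end{equation}

On $[v_*,v_*+\delta]$, take $\psi=\psi(v_*+\delta)(v-v_*)/\delta$, and let $\psi=0$ for $v\le v_*$. For $|v-v_*|<\delta$ we have $\im(\psi\overline{\psi'})=0$ and $E\le(1+p^2/4)/\delta$. Hence
\begin{equation}
K_\psi\ge K_1+\frac{p^2}2\ln\frac d\delta-(4+p^2)-|\kappa|
\end{equation}
on this interval, which is positive for small $\delta$. Translate $v$ so that $v_*-\delta$ becomes the origin. Then $\psi$ is Lipschitz and vanishes near $0$, and $K_\psi$ is continuous and positive on $[0,\infty)$. So (\ref{good}) holds.

It remains to cut off and smooth $\psi$. Multiply it by $\zeta(v/H)$, where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The integrand in (\ref{K}) changes only for $s\ge H$, where it is $O(s^{-2\beta-1})$. Thus $K_\psi$ changes uniformly by $O(H^{-2\beta})$. For $v\le2H$, the integral in (\ref{good}) changes by $O(H^{1-2\beta})\min(v,1)$, and beyond $2H$ the new integral is constant. Since $\beta>\frac12$, Eq.(\ref{good}) survives for large $H$, with a smaller $c_0$. It also survives a sufficiently fine mollification, because $H^1$ convergence on a fixed bounded interval implies uniform convergence of $K_\psi$.

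Now put $\psi_j(v)=\psi(v/h^j)$ for $j=0,\dots,2n$, with $h>1$ so large that the supports are disjoint. Let $\psi_\alpha=\sum_j\alpha_j\psi_j$ for $\alpha\in S^{2n}$. By scaling,
\begin{equation}
K_{\psi_\alpha}(v)=\sum_j\alpha_j^2K_\psi(v/h^j),
\end{equation}
so every $\psi_\alpha$ satisfies (\ref{good}) with the same $c_0$.

Choose $0<v_0<V$ with all the supports inside $(v_0,V)$. Solve (\ref{cone}) on $[0,V]$ with
\begin{equation}
\Psi=\sqrt\epsilon\,\psi_\alpha,\quad r(V)=R,\quad r'(V)=\eta,\quad Q(V)=Q_R,\quad X(0)=0,
\end{equation}
where $\eta=0$ or $\eta=\epsilon^2$. Uniformly in $v$ and $\alpha$,
\begin{align}
r&=R-\epsilon R\int_v^\infty(s-v)|\psi_\alpha'|^2ds+O(\epsilon^2),\\
Q&=Q_R-\epsilon eR^2\int_v^\infty\im(\psi_\alpha\overline{\psi_\alpha'})\,ds+O(\epsilon^2).
\end{align}
At $(R,Q_R)$ we have $W=0$, $\partial_rW=2A/R$ and $\partial_QW=-2Q_R/R^2$. Therefore
\begin{equation}
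X'=\epsilon AK_{\psi_\alpha}+O(\epsilon^2).
\end{equation}
For small $\epsilon$, Eq.(\ref{good}) gives $X'(0)>0$ and $X>0$ on $(0,V]$, for all $\alpha$. The first equation of (\ref{cone}) gives $r'\ge0$ everywhere and $r'>0$ on $[0,v_0]$.

On $[0,v_0]$ the field vanishes and $(M,Q)$ is constant. At $v=0$ we have $f=0$ and $\partial_r(rf)=W=X'(0)>0$. So $r(0)$ is the outer horizon radius of a non-extremal black hole, whose temperature is of order $\epsilon$. The sphere $v_0$ lies in its exterior. At the other end, $rf=Xr'$ gives
\begin{equation}
M(V)=M_e(Q_R)-\tfrac12X(V)\,\eta .
\end{equation}
The last sphere is an extremal horizon sphere for $\eta=0$, and is overcharged for $\eta=\epsilon^2$. The functions $r$, $Q$ and $X$ are even in $\alpha$, so the Borsuk-Ulam argument applies on $[v_0,V]$. This proves the following.

\begin{theorem}
Let $\nu^2(R)<0$ and $n\ge2$. There are $C^n$ solutions in which an admissible outgoing cone starts in the exterior of an exact non-extremal RN-AdS black hole and ends, at radius $R$, on the horizon of an exact extremal one. There are also $C^n$ solutions in which it ends, at radius $R$, in an exact overcharged RN-AdS region. The initial parameters can be taken arbitrarily close to $(M_e(Q_R),Q_R)$.
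\end{theorem}

If $R_*<\infty$, such radii occur arbitrarily close to $R_*$, so Theorem 2 is sharp. Theorem 3 is sharp as well. In the overcharged solution, $r_u<0<r_v$ near the cone. Take a spacelike curve which starts on the future horizon of the initial black hole, runs close to the cone, and continues to infinity in the final region. It satisfies the conditions on the slice in Theorem 3, yet $M_\infty<M_e(Q_\infty)$.

One might expect from \cite{JL} that the BF bound at the final radius alone decides whether an extremal black hole can form. Theorems 2 and 4 prove this whenever $\{R:\nu^2(R)<0\}$ is empty or equals $(R_*,\infty)$. By section 2, this covers all parameters except
\begin{equation}
m^2>0,\qquad e_c<e<\sqrt{2m^2+3/l^2}.
\label{window}
\end{equation}
In the range (\ref{window}) the bound is violated only on a bounded interval of radii, and the expectation can fail.

To see this, take $R=l/3$ and $m^2=\frac45e^2$. Then $A=\frac53$, $Q_R^2=\frac43R^2$ and $\nu^2(R)=\frac14$ for every $e$. Let $M_i=R/100$, so that $f_0\equiv f(M_i,0,R)=\frac{10}9-\frac1{50}>\frac{16}{15}$. Choose real $L^2$-orthonormal functions $\chi_0,\dots,\chi_{2n}\in C_c^\infty(0,1)$, and put $\chi_\alpha=\sum_j\alpha_j\chi_j$. Fix $N$ so large that
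\begin{equation}
\xi_\alpha\equiv1+N^{-2}\|\chi_\alpha'\|_{L^2}^2<\tfrac{15}{16}f_0\qquad\text{for all }\alpha\in S^{2n}.
\label{xi}
\end{equation}
Solve (\ref{cone}) on $[0,1]$ with
\begin{equation}
\Psi=\sqrt{\frac{Q_R}{eR^2N}}\;\chi_\alpha\exp(-iNv),\quad r(1)=R,\quad r'(1)=0,\quad Q(1)=Q_R .
\end{equation}
As $e\to\infty$, $Q$ and $W$ stay bounded, and uniformly in $\alpha$,
\begin{equation}
r=R+O(e^{-1}),\qquad Q(0)=O(e^{-1}),\qquad r'(0)=\frac{Q_RN\xi_\alpha}{eR}+O(e^{-2}).
\end{equation}
Choose $X(0)=r(0)f(M_i,Q(0),r(0))/r'(0)$. For large $e$, the first sphere then lies outside a non-extremal black hole of mass $M_i$ and small charge. The last equation of (\ref{cone}) and Eq.(\ref{xi}) give
\begin{equation}
X\ge\frac{eQ_R}N\left(\frac{3f_0}{4\xi_\alpha}-\frac45\right)-O(1)>0
\end{equation}
on $[0,1]$. The Borsuk-Ulam argument applies again. Hence, for large $e$, an extremal RN-AdS black hole which strictly satisfies the BF bound forms in finite time. In Theorem 2, the bound at all radii up to $r_f$ cannot be replaced by the bound at $r_f$ alone.

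\section{Discussion and Conclusion}

We have replaced the first order fluxes of \cite{CYZ} by the exact relations (\ref{laws}) and (\ref{gron}). Within the radius $R_*$, the conclusions of that paper hold for spherical pulses of any amplitude and duration, and a quantitative third law holds with them. If $R_*$ is finite, overcharging and extremal formation both occur immediately beyond it. Condition (\ref{crit}) is thus necessary and sufficient for each of three properties to hold at all scales: the absence of overcharging, the third law, and the inequalities of Theorem 3. For example, a massless field with $|e|l\le\sqrt3$ cannot form an extremal RN-AdS horizon of any size along an admissible curve from a non-extremal exterior. For $\Lambda=0$, every nonzero coupling can do so \cite{KU}.

The proofs of Theorems 1, 2 and 4 also apply with $1/l=0$ and $e^2>m^2$. Eq.(\ref{Rstar}) then becomes $(e^2-m^2)R_*^2=1/4$, which is Lee's threshold \cite{JL}. In that case Theorem 2 extends his obstruction to charged initial black holes and to spacelike curves, and adds the growth of the horizon. His existence theorem prescribes the initial Schwarzschild sphere, whereas our initial black hole is near-extremal and is produced by the construction.

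The solutions of Theorem 4 do not contradict the perturbative results. In them $X$ is of order $\epsilon$, so the process lasts an advanced time of order $1/\epsilon$, comparable to the inverse of the initial temperature. They are not expansions about a fixed black hole over a fixed time. Nor do they disprove the WCCC. They fail the test used in \cite{CYZ}, since the final function $f$ has no zero. However, the overcharged region has $r\ge R$ and contains no singularity, and we have not followed the later evolution of the matter inside it.

Two questions remain open. In the range (\ref{window}), we have not determined which extremal black holes above the interval of BF violation can form; the example of section 5 shows only that some can. Also, all our results assume spherical symmetry, and we do not know whether $R_*$ is still the threshold without it.

\end{document}
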